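# On space–time covariance functions for which kriging is as hard as solving sparse linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Separable covariance functions are usually regarded as the computationally convenient models for space–time data. This paper shows that, for scattered observations, they are as difficult as unstructured sparse matrices. With only logarithmic overhead, every polynomially conditioned sparse linear system can be encoded as a kriging problem in the plane, and its determinant as a ratio of two likelihoods. It is no easier to find a predictor whose mean squared error is within a polynomial factor of the optimum. The result holds for all finite degrees of smoothness and extends to product–sum and Gneiting models. In a family containing the separable Matérn models and Stein's space–time models, it gives a dichotomy: kriging takes nearly linear time when the spectrum has a single space–time scaling, and is otherwise equivalent to solving general sparse systems.

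## 1. Introduction

The local behavior of an isotropic random field is commonly described by one of Matheron's [16] power law generalized covariance functions,

$$
\gamma_\zeta(r)=\Gamma(-\zeta)r^{2\zeta}\quad(\zeta\ne0,1,2,\dots),\qquad
\gamma_\zeta(r)=\frac{2(-1)^{\zeta+1}}{\zeta!}r^{2\zeta}\log r\quad(\zeta=0,1,2,\dots),
$$

with $\zeta>0$. Stein [23] asked for a space–time analogue meeting three requirements. It should allow any smoothness in space and any smoothness in time. It should be smoother away from the origin than at the origin. And it should be computable well enough for routine use on large datasets.

The third requirement is treated in [23] through series for individual covariances. With $N$ observations, however, the main expense is solving linear systems with the $N\times N$ covariance matrix and finding its determinant. This paper asks for which space–time models that can be done quickly.

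The customary answer favors separable models such as $e^{-|x|-|t|}$. They violate the second requirement and can give implausible predictors [21, 22], but their covariance matrices factor on a complete grid. Theorem 1 shows that this advantage disappears for general designs. Kriging with $e^{-|x|-|t|}$ at $N$ points of the plane is as hard, up to logarithmic factors, as solving an arbitrary polynomially conditioned linear system with $N$ nonzero coefficients. The same is true whenever the spectral density is bounded by a product of power laws and is comparable to that product over a range of space–time scalings.

Theorem 2 shows that the difficulty belongs to the model and is not caused by irregular designs alone. Within a natural family, the spectra that escape Theorem 1 are exactly those that behave at high frequencies like the spectra $(|\tau|^{2\alpha_1}+|\omega|^{2\alpha_2})^{-\nu}$ studied in [23]. For these, kriging takes nearly linear time on every design.

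Section 2.1 defines the computational problems, and Sections 2.2 and 2.3 state the two theorems. Section 2.3 also gives generalized covariance functions with arbitrary power law margins that are infinitely differentiable away from the origin, which answers a question in [23, Section 2.4]. Section 2.4 treats examples, Section 3 discusses limitations, and the Appendices contain the proofs.

Fast exact methods for product covariances are known on full and sparse grids [5, 19]. For scattered sites, Schäfer, Sullivan and Owhadi [20] prove nearly linear complexity for Green's functions of elliptic operators of integer order on evenly spread points. Related results for splines are in [3, 8]. The lower bounds for kernel linear systems in [2, 4] concern dimensions that grow with $N$. The closest precedent for Theorem 1 is due to Kyng and Zhang [14], who reduce general linear systems to two-commodity, truss and total variation systems. The idea of measuring a structured problem against general linear systems is theirs. In their classes the matrix is sparse and its pattern can be chosen. Here the matrix is dense, the covariance function is fixed, and only the positions of points in a plane can be chosen. I know of no earlier reduction of this kind for kriging.

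## 2. Theoretical results

### 2.1. Computational problems

Let $Z$ be a stationary Gaussian process with mean 0 on $\mathbb R^{d_1}\times\mathbb R^{d_2}$, and let $d=d_1+d_2$. Write $z=(x,y)$ for a site and $w=(\tau,\omega)$ for a frequency. The covariance function is $K(z)=\int e^{iw\cdot z}F(dw)$.

A *design of size $N$ and precision $B$* is a set $S$ of $N$ sites whose coordinates are multiples of $2^{-B}$ of absolute value at most $2^B$. Throughout, $B\ge\max(2,\log_2N)$. Write $\Sigma(S)$ for the covariance matrix of $Z(S)$. There are two statistical problems.

* *Kriging.* Given a design and one more site of the same precision, find the weights of the best linear predictor of $Z$ at that site to within $2^{-B}$.
* *Likelihood.* Given a design and data of the same precision, find the log-likelihood to within $2^{-B}$.

A *sparse system of size $N$ and precision $B$* is a nonsingular integer matrix $M$ with $N$ nonzero entries, together with an integer vector $b$. The absolute values of all entries, and $\|M^{-1}\|$, are at most $2^B$. The pattern of nonzero entries is arbitrary. There are two algebraic problems.

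* *Sparse solving.* Find $M^{-1}b$ to within $2^{-B}$.
* *Sparse determinant.* Find $\log|\det M|$ to within $2^{-B}$.

A problem *has exponent* $\gamma\ge1$ if it can be solved in $N^\gamma B^{O(1)}$ bit operations on a random access machine. Nearly linear time means exponent 1. I know of no algorithm with exponent below 2 for either algebraic problem; see [18] for background.

The model is fixed. Its parameters are assumed to be computable to $k$ digits in time polynomial in $k$. The positive constants $c$ and $C$ may depend on the model and may change from line to line.

### 2.2. Main theorem

Suppose that, outside the set where $\tau=0$ or $\omega=0$, the measure $F$ has a density $f$. Suppose also that, for some $\alpha,\beta>0$ and $0<r_1<r_2$,

$$
\begin{aligned}
f(\tau,\omega)&\le C|\tau|^{-d_1-2\alpha}|\omega|^{-d_2-2\beta}&&\text{for all }\tau,\omega\ne0,\\
f(\tau,\omega)&\ge c\,|\tau|^{-d_1-2\alpha}|\omega|^{-d_2-2\beta}&&\text{if }|\tau|\ge C\text{ and }|\tau|^{r_1}\le|\omega|\le|\tau|^{r_2}.
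\end{aligned}\tag{1}
$$

A product of Matérn covariances with smoothness parameters $\alpha$ and $\beta$ satisfies (1). The condition does not require $f$ to factor or to be smooth.

**Theorem 1.** *Assume (1). From a sparse system $(M,b)$ of size $N$ and precision $B$, each of the following can be constructed in $NB^{O(1)}$ operations. The designs have size $O(NB)$ and precision $O(B)$, and lie in a plane.*

*(a) A design $S_1$ and a site $z_0$ with the following property. Take any linear predictor of $Z(z_0)$ from $Z(S_1)$ whose mean squared error is at most $2^B$ times the minimum. Then certain of its weights, multiplied by explicit rational numbers, give $M^{-1}b$ to within $2^{-B}$.*

*(b) Designs $S_0,S_1$ and a number $c_0$ such that*

$$
\bigl|\log\det\Sigma(S_1)-\log\det\Sigma(S_0)+c_0-2\log|\det M|\bigr|\le2^{-B}.
$$

*Consequently, every exponent for kriging is an exponent for sparse solving, and every exponent for the likelihood is an exponent for the sparse determinant.*

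The difficulty does not come from demanding more accuracy than a statistician needs. By (a), a predictor with efficiency $1/2$ already solves the system to full precision. The same holds for efficiency equal to any fixed negative power of the number of sites. By (b), evaluating log-likelihoods to within a constant determines $|\det M|$ to within a constant factor.

The idea is easiest to see for $e^{-|x|-|t|}$ and a matrix with entries $0,\pm1$. In a very small window,

$$
Z(x,t)=Z(x,0)+Z(0,t)-Z(0,0)+R(x,t),
$$

where $R$ varies much less than the first two terms. Draw the pattern of $M$ in the window, and put two nearly coincident sites at each nonzero entry. In the difference of the two observations, $R$ almost cancels. What remains is a spatial increment $\pm V_j$ attached to column $j$, plus a temporal increment. The temporal increments can be arranged to telescope along each row, so the data reveal $MV$. The term $R$ prevents the data from revealing more at comparable accuracy. A good predictor of $V_1$ must therefore invert $M$.

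### 2.3. A dichotomy

Consider integrable spectral densities of the form

$$
f(\tau,\omega)=\Bigl\{\sum_{k=1}^m c_k(1+|\tau|^2)^{a_k}(1+|\omega|^2)^{b_k}\Bigr\}^{-\nu},\qquad c_k,\nu>0,\quad a_k,b_k\ge0.\tag{2}
$$

A single term gives a separable Matérn model. Two terms with exponents $(\alpha_1,0)$ and $(0,\alpha_2)$ give the model of [21] with unit ranges, which is the stationary version of the model in [23].

Put $a_*=\max a_k$ and $b_*=\max b_k$. Call the $k$th term *mixed* if $a_k/a_*+b_k/b_*>1$. Assume that every mixed term satisfies

$$
2\nu a_k>d_1\quad\text{and}\quad2\nu b_k>d_2.\tag{3}
$$

This says that the term would define an integrable spectral density by itself. It is automatic when $m=1$, and also when the exponents are integers and $2\nu>\max(d_1,d_2)$.

**Theorem 2.** *Let $f$ satisfy (2) and (3).*

*(a) If some term is mixed, then kriging has the same exponents as sparse solving, and the likelihood has the same exponents as the sparse determinant.*

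*(b) If no term is mixed, then kriging takes nearly linear time. So does the likelihood if all $a_k$ and $b_k$ are integers.*

Part (b) rests on two auxiliary results. Fix $\zeta_1,\zeta_2>0$. Let $\kappa_i=1/\zeta_1$ for the first $d_1$ coordinates and $\kappa_i=1/\zeta_2$ for the others. Put $q=\sum\kappa_i$ and $\rho(w)=\max_i|w_i|^{1/\kappa_i}$. A spectrum with a single scaling is described by the condition that, for some $\sigma\ge2$, all $i$ and all $k\ge0$,

$$
f\ge c(1+\rho)^{-2-q},\qquad|\partial_i^kf|\le C^{k+1}(k!)^\sigma(1+\rho)^{-2-q-k\kappa_i}.\tag{4}
$$

Examples for all $\zeta_1,\zeta_2$ come from mixing separable covariances, a standard device [15], here applied along a curve. Let

$$
E_u(x,y)=\exp(-u^{1/\zeta_1}|x|^2-u^{1/\zeta_2}|y|^2).
$$

Let $P_u$ be the sum of the terms in $|x|^{2k}|y|^{2l}$ of its Taylor series that have $k/\zeta_1+l/\zeta_2\le1$. Define

$$
K_0=\int_1^\infty E_u\,\frac{du}{u^2},\qquad G=K_0+\int_0^1(E_u-P_u)\,\frac{du}{u^2}.
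$$

Recall that a generalized covariance function of order $k$ is one whose quadratic form is nonnegative on linear combinations that annihilate all polynomials of degree at most $k$. It is determined only up to an even polynomial of degree at most $2k$.

**Proposition 1.** *Suppose, without loss of generality, that $\zeta_1\ge\zeta_2$, and let $k_0=\lfloor\zeta_1\rfloor$. The spectral density of $K_0$ satisfies (4). The function $G$ is a generalized covariance function of order $k_0$ and is infinitely differentiable away from the origin. Up to even polynomials of degree at most $2k_0$,*

$$
G(x,0)=\zeta_1\gamma_{\zeta_1}(|x|),\qquad G(0,y)=\zeta_2\gamma_{\zeta_2}(|y|),
$$

*and, if $\zeta_1>\zeta_2$ and $y\ne0$,*

$$
G(x,y)=\zeta_2\sum_{k=0}^\infty\frac{(-|x|^2)^k}{k!}\,\gamma_{\zeta_2(1-k/\zeta_1)}(|y|).
$$

**Proposition 2.** *Suppose $f$ satisfies (4) and can be evaluated in time polynomial in the number of digits. For any design, $NB^{O(1)}$ operations give $\log\det\Sigma$ to within $2^{-B}$. They also give a number $\varepsilon>0$ and a matrix $U$ with $B^{O(1)}$ nonzero entries per row such that $\|\Sigma^{-1}-(\varepsilon^{-1}I-UU^T)\|\le2^{-B}$.*

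### 2.4. Consequences

Condition (1) holds for every separable model whose two spectral densities are comparable to Matérn spectral densities. It therefore applies to the product Matérn covariances used in computer experiments, after restriction to two coordinates. It also holds for product–sum models [7] built from such factors with a positive product coefficient. Their additive terms put spectral mass only where $\tau=0$ or $\omega=0$.

Next consider Gneiting's [9] nonseparable model

$$
K(x,t)=(1+|t|^{2\beta})^{-d_1/2}\,\mathcal M_\alpha\bigl\{|x|(1+|t|^{2\beta})^{-1/2}\bigr\},\qquad0<\beta<1,
$$

where $\mathcal M_\alpha$ is the Matérn function. Its Fourier transform in $x$ is proportional to

$$
(1+|\tau|^2)^{-\alpha-d_1/2}(1+\theta|t|^{2\beta})^{-\alpha-d_1/2},\qquad\theta=\frac{|\tau|^2}{1+|\tau|^2}.
$$

The second factor is a gamma mixture of the functions $e^{-u\theta|t|^{2\beta}}$. Their spectral densities are symmetric stable densities, of order $\min\{(u\theta)^{-1/(2\beta)},u\theta|\omega|^{-1-2\beta}\}$. Integrating over $u$ gives (1).

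Smoothness away from the origin does not protect a model from Theorem 1. On $\mathbb R\times\mathbb R$, take $f=1/P$ with

$$
P=(1+\tau^2)^3+(1+\omega^2)^3+(1+\tau^2)^2(1+\omega^2)^2.
$$

Every derivative of $P$ of positive order is $o(P)$ at infinity. Hence $f(w+v)/f(w)\to1$ as $w\to\infty$, uniformly for bounded $v$, which is the spectral condition advocated in [22, 23]. Also $P$ is hypoelliptic [11, Section 11.1], so $K$ is infinitely differentiable away from the origin. Nevertheless, the last term is mixed and Theorem 2(a) applies.

On the other hand, the three requirements of [23] are compatible. After rescaling $x$ and $y$, the functions $G$ of Proposition 1 have any prescribed power law margins, and their stationary versions $K_0$ have likelihoods computable in nearly linear time.

Finally, Theorem 1 connects likelihoods with graph algorithms, by an observation of Musco et al. [17]. If $A$ is the adjacency matrix of a graph with $n$ vertices, the expansion of $\log\det(2^kI+A)$, for a suitable $k=O(\log n)$, determines $\operatorname{tr}A^3$. A nearly linear algorithm for the likelihood of any one model satisfying (1) would therefore count triangles in time nearly linear in the number of edges. No such algorithm is known even for detecting a triangle [1].

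## 3. Discussion

Theorem 1 is a reduction and depends on no conjecture. It excludes fast algorithms only to the extent that general sparse linear algebra is hard. It does show that a nearly linear guarantee for all designs, for any method applied to a model satisfying (1), would be a major advance in numerical linear algebra.

The hard designs are clustered and the observations are exact. The theorem does not address uniformly scattered sites or a fixed positive measurement error variance. Theorem 2(b) serves to locate the boundary of Theorem 1. The power of $B$ in its proof is large, and I make no claim about its practical speed.

Two cases within the family (2) are not settled here. One is a mixed term that violates (3). The other is the likelihood when no term is mixed and some exponent is not an integer.

## Appendices

### A.1. Proof of Theorem 1

**Reduction to entries $0,\pm1$.** For each unknown $v_j$, set $v_{j,0}=v_j$. For $0\le l<B$, add unknowns $v'_{j,l},v_{j,l+1}$ and equations

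$$
v'_{j,l}-v_{j,l}=0,\qquad v_{j,l+1}-v_{j,l}-v'_{j,l}=0.
$$

Then $v_{j,l}=2^lv_j$, so binary expansion rewrites the original equations with coefficients $0,\pm1$. The block of new equations and new unknowns is unit triangular, its inverse has norm $2^{O(B)}$, and its Schur complement is $M$. The enlarged matrix thus has the same determinant, $O(NB)$ nonzero entries and an inverse of norm $2^{O(B)}$.

For part (a), first add an unknown $v_0$ and the equation $v_0=1$, and replace $b$ by $bv_0$. Then enlarge the matrix as above and transpose it.

We may therefore assume that $M$ is $n\times n$, has $s\ge2$ nonzero entries, all equal to $\pm1$, and satisfies $\|M^{-1}\|\le2^{O(B)}$. We must find $|\det M|$ and the solution of

$$
M^Tv=(1,0,\dots,0)^T.\tag{5}
$$

**Rescaling.** Let $p_1=\lceil\alpha\rceil$ and $p_2=\lceil\beta\rceil$. Let $h\le1/(2s)$ be a power of 2. It will be chosen last, and no constant depends on it. Put $\vartheta=h^{C_1}$, where the integer $C_1\ge1$ is so large that

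$$
\vartheta^{\beta-p_2+1}\le h^\alpha,\qquad\vartheta^{\alpha-p_1+1}\le h^\beta.\tag{6}
$$

Fix a rational $r\in(r_1,r_2)$. Put $\varepsilon_1=h^{C_2}$ and $\varepsilon_2=h^{rC_2}$, with $C_2$ and $rC_2$ integers. If $C_2$ is large, the lower bound in (1) applies whenever $\varepsilon_1|\tau|$ and $\varepsilon_2|\omega|$ both lie in $[\vartheta,8\pi/h]$.

For real $x$ and $t$, let $Z(x,t)$ from now on denote

$$
\varepsilon_1^{-\alpha}\varepsilon_2^{-\beta}\,Z\bigl((\varepsilon_1x,0,\dots,0),(\varepsilon_2t,0,\dots,0)\bigr).
$$

The constant factor affects neither kriging weights nor ratios of determinants of equal order. The spectral measure of this planar process has total mass at most $h^{-C}$. Integrating (1) over the unused frequency coordinates shows that, off the axes, it has a density $\tilde f$ with

$$
\begin{aligned}
\tilde f(\tau,\omega)&\le C|\tau|^{-1-2\alpha}|\omega|^{-1-2\beta}&&\text{everywhere},\\
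\tilde f(\tau,\omega)&\ge c\,|\tau|^{-1-2\alpha}|\omega|^{-1-2\beta}&&\text{on }[\vartheta,4\pi/h]^2.
\end{aligned}\tag{7}
$$

**The designs.** Let row $i$ of $M$ have $k_i$ nonzero entries. Put $t_{i,l}=i+lh$ for $0\le l<k_i$, and $t_{i,k_i}=i$. If the $l$th nonzero entry of row $i$ is in column $j$, define the two sites

$$
(z_{il}^-,z_{il}^+)=
\begin{cases}
\bigl((j,t_{i,l-1}),\,(j+h,t_{i,l})\bigr),&M_{ij}=1,\\
\bigl((j+h,t_{i,l-1}),\,(j,t_{i,l})\bigr),&M_{ij}=-1.
\end{cases}
$$

Let $\mathcal X=\{j,\,j+h:1\le j\le n\}$, and let $\mathcal T$ be the set of all $t_{i,l}$. For $a=1,2$, let $P_a=\{-1,\dots,-(p_a-1)\}$, which is empty if $p_a=1$. The *frame* consists of the points of

$$
(P_1\cup\{0\}\cup\mathcal X)\times(P_2\cup\{0\}\cup\mathcal T)
$$

that have a negative coordinate. It has $O(s)$ points.

Let $S$ consist of the frame, the origin, the points $(j,0)$ and $(0,i)$ for $1\le i,j\le n$, and all $z_{il}^-$. Define

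$$
\begin{aligned}
S_0&=S\cup\{(j+h,0):1\le j\le n\}\cup\{(0,t_{i,l}):1\le i\le n,\ 1\le l<k_i\},\\
S_1&=S\cup\{z_{il}^+:1\le i\le n,\ 1\le l\le k_i\}.
\end{aligned}
$$

Each of these designs adds exactly $s$ sites to $S$.

The frame allows us to remove the polynomial part of a differentiable process, as in blending interpolation [10]. For $x\in\{0\}\cup\mathcal X$ and $t\in\{0\}\cup\mathcal T$, let $Y(x,t)$ be the divided difference of $Z$ with nodes $P_1\cup\{x\}$ in the first variable and $P_2\cup\{t\}$ in the second. Then

$$
Y(x,t)=g(x,t)Z(x,t)+\text{a linear combination of values on the frame},\tag{8}
$$

where

$$
g(x,t)=\prod_{k=1}^{p_1-1}(x+k)^{-1}\prod_{k=1}^{p_2-1}(t+k)^{-1}\in[s^{-C},1].
$$

If $\alpha,\beta\le1$, then simply $Y=Z$. Define

$$
\begin{gathered}
R(x,t)=Y(x,t)-Y(x,0)-Y(0,t)+Y(0,0),\\
V_j=Y(j+h,0)-Y(j,0),\qquad W_{i,l}=Y(0,t_{i,l})-Y(0,i),\\
D_{il}=Y(z_{il}^+)-Y(z_{il}^-),\qquad e_{il}=R(z_{il}^+)-R(z_{il}^-).
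\end{gathered}
$$

Note that $W_{i,0}=W_{i,k_i}=0$. With $j$ the column of the $l$th nonzero entry of row $i$,

$$
D_{il}=M_{ij}V_j+W_{i,l}-W_{i,l-1}+e_{il}.\tag{9}
$$

Let $X\in\mathbb R^s$ list first the $V_j$ and then the $W_{i,l}$ with $1\le l<k_i$. Write (9) as $D=AX+e$.

Replace the equations of each block $i$ by their partial sums. Apart from the terms $e_{il}$, the $l$th partial sum is $W_{i,l}$ plus a signed sum of the $V_j$ when $l<k_i$, and it is $(MV)_i$ when $l=k_i$. Hence

$$
|\det A|=|\det M|,\qquad\|A^{-1}\|\le s^C(1+\|M^{-1}\|)\le2^{O(B)}.\tag{10}
$$

The next two lemmas show that $e$ is negligible compared with $X$, even after conditioning on $Z(S)$.

**Lemma 1.** *With $\delta=\min(\alpha,\beta,1)$, we have $\operatorname{Var}e_{il}\le s^Ch^{\delta/2}$.*

*Proof.* Write $[\,\cdot\,]$ for divided differences of the function $x\mapsto e^{i\tau x}$. In the spectral representation, $R(x,t)$ corresponds to $\phi_1(x,\tau)\phi_2(t,\omega)$, where

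$$
\phi_1(x,\tau)=[P_1,x]-[P_1,0]=x\,[P_1,0,x],\qquad\partial_x\phi_1=[P_1,x,x],
$$

and $\phi_2$ is defined likewise. The divided differences $[P_1,0,x]$ and $[P_1,x,x]$ have order $p_1$, so their moduli are at most $|\tau|^{p_1}$. For $1\le x\le n+1$, distinct nodes are at least 1 apart, so these moduli are also at most $C$ and $C(1+|\tau|)$ respectively. Therefore

$$
|\phi_1|\le Cs\min(1,|\tau|)^{p_1},\qquad|\partial_x\phi_1|\le C\min(1,|\tau|)^{p_1}(1+|\tau|),
$$

and the corresponding bounds hold for $\phi_2$.

The coordinates of $z_{il}^+$ and $z_{il}^-$ differ by at most $sh$. The function representing $e_{il}$ is thus bounded by

$$
s^C\min(1,|\tau|)^{p_1}\min(1,|\omega|)^{p_2}\min\{1,h(1+|\tau|)(1+|\omega|)\}.
$$

Choose $C_3\ge1$ so that $h^{2C_3}$ times the total spectral mass is at most $h$. The frequencies with $\min(|\tau|,|\omega|)<h^{C_3}$, which include the axes, then contribute at most $s^Ch$ to the variance.

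Elsewhere, use the upper bound in (7) and $\min(1,u)^2\le u^\delta$. The resulting integral is a product of two one-dimensional integrals. Both converge at infinity, because $\delta<2\min(\alpha,\beta)$. Near zero each is $O(\log(1/h))$, because $p_1\ge\alpha$ and $p_2\ge\beta$. The variance is therefore at most $s^Ch^\delta\log^2(1/h)$, which proves the lemma. ∎

**Lemma 2.** *If $h\le s^{-C}$ for a sufficiently large $C$, then the smallest eigenvalue of $\Sigma(S_0)$ is at least $s^{-C}$.*

*Proof.* Let $\lambda$ be a real function on $S_0$. Put

$$
u^2=\operatorname{Var}\sum_{z\in S_0}\lambda(z)Z(z),\qquad\hat\lambda(\tau,\omega)=\sum_{(x,t)\in S_0}\lambda(x,t)e^{i(\tau x+\omega t)},
$$

so that $u^2\ge\int|\hat\lambda|^2\tilde f$. Call a number *small* if its absolute value is at most $s^C(u+h\|\lambda\|_1)$. We show that every value of $\lambda$ is small, using three regions of frequencies.

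First take $[2\pi,4\pi]^2$, where $\tilde f\ge c$. Replacing the coordinates of all sites by their integer parts changes $\hat\lambda$ there by at most $Csh\|\lambda\|_1$. After this replacement, no other site of $S_0$ coincides with a given $z_{il}^-$. Parseval's identity shows that each $\lambda(z_{il}^-)$ is small.

Next take $[2\pi/h,4\pi/h]\times[\vartheta,2\vartheta]$. All first coordinates are multiples of $h$. By Parseval's identity in $\tau$ and (7), for each fixed $x$,

$$
\int_1^2\Bigl|\sum_t\lambda(x,t)e^{i\vartheta\xi t}\Bigr|^2d\xi\le Ch^{-2\alpha}\vartheta^{2\beta}u^2.
$$

Let $m_k(x)=\sum_t\lambda(x,t)t^k$. The sum inside the integral differs from $\sum_{k<p_2}(i\vartheta\xi)^km_k(x)/k!$ by at most $C(s\vartheta)^{p_2}\|\lambda\|_1$. All norms on polynomials in $\xi$ of degree less than $p_2$ are equivalent, so

$$
\vartheta^k|m_k(x)|\le Ch^{-\alpha}\vartheta^\beta u+C(s\vartheta)^{p_2}\|\lambda\|_1,\qquad0\le k<p_2.
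$$

By (6), these moments $m_k(x)$ are small. The region with $\tau$ and $\omega$ interchanged shows in the same way that $\sum_x\lambda(x,t)x^k$ is small for every $t$ and $0\le k<p_1$.

Now fix $x\in\mathcal X$. Apart from sites $z_{il}^-$, the only sites of $S_0$ with first coordinate $x$ are the $p_2$ sites with $t\in P_2\cup\{0\}$. Their coefficients solve a fixed Vandermonde system whose right side is small, so they are small. By symmetry, so are the coefficients on $(P_1\cup\{0\})\times\mathcal T$. Applying the Vandermonde argument once more, with $x\in P_1\cup\{0\}$, covers the remaining sites.

Thus $\|\lambda\|_1\le s^C(u+h\|\lambda\|_1)$. For $h$ as in the statement, this gives $\|\lambda\|_1\le2s^Cu$. ∎

**Completion of the proof.** Write $\operatorname{sd}(\,\cdot\mid S)$ for the conditional standard deviation given $Z(S)$. By (8), the entries of $X$ are the variables $g(z)Z(z)$, $z\in S_0\setminus S$, plus linear combinations of $Z(S)$. Lemma 2 therefore gives $\operatorname{sd}(a\cdot X\mid S)\ge s^{-C}|a|$ for every $a\in\mathbb R^s$. Combining this with (10) and Lemma 1, there are numbers $m_0\ge2^{-O(B)}$ and $\eta\le2^{O(B)}h^{\delta/4}$ such that

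$$
\operatorname{sd}(\mu\cdot AX\mid S)\ge m_0|\mu|,\qquad\operatorname{sd}(\mu\cdot e)\le\eta m_0|\mu|\qquad(\mu\in\mathbb R^s).\tag{11}
$$

Take $h=2^{-C_4B}$. By choosing $C_4$ large we can make $\eta$ smaller than any prescribed power of $2^{-B}$. In the original coordinates, the designs have precision $O(B)$.

*Part (b).* By (11), $\operatorname{Cov}(D\mid S)$ lies between $(1-\eta)^2$ and $(1+\eta)^2$ times $A\operatorname{Cov}(X\mid S)A^T$. Hence, by (10),

$$
\log\det\operatorname{Cov}(D\mid S)-\log\det\operatorname{Cov}(X\mid S)=2\log|\det M|+O(s\eta).
$$

The entries of $D$ are the variables $g(z)Z(z)$, $z\in S_1\setminus S$, plus linear combinations of $Z(S)$. The left side therefore equals $\log\det\Sigma(S_1)-\log\det\Sigma(S_0)+c_0$, where

$$
c_0=2\sum_{z\in S_1\setminus S}\log g(z)-2\sum_{z\in S_0\setminus S}\log g(z).
$$

This proves (b).

*Part (a).* Let $z_0=(1+h,0)$, and consider a linear predictor of $Z(z_0)$ with weights $\lambda$ on $S_1$. Its error, multiplied by $g(z_0)$, has the form

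$$
V_1-\mu\cdot D-L,\qquad\mu_{il}=g(z_0)\lambda(z_{il}^+)/g(z_{il}^+),\tag{12}
$$

where $L$ is a linear combination of $Z(S)$. Conversely, every pair $(\mu,L)$ arises from some predictor.

Let $v$ solve (5), and put $\mu^*_{il}=v_i$. Summing (9) over each block gives $\mu^*\cdot AX=v\cdot MV=V_1$. With $\mu=\mu^*$ and $L=0$, the variable (12) equals $-\mu^*\cdot e$. Its minimum standard deviation is therefore at most $\eta m_0|\mu^*|$.

For an arbitrary predictor, (12) equals $(\mu^*-\mu)\cdot AX-L-\mu\cdot e$. By (11), its standard deviation is at least

$$
(1-\eta)m_0|\mu-\mu^*|-\eta m_0|\mu^*|.
$$

If the mean squared error is at most $2^B$ times the minimum, it follows that

$$
|\mu-\mu^*|\le4\cdot2^{B/2}\eta|\mu^*|.
$$

Since $|\mu^*|\le2^{O(B)}$, the right side is at most $2^{-B-1}$ for large $C_4$. Thus $(\mu_{i1})_{i\le n}$ approximates $v$ as required.

For the last statement of the theorem, compute the kriging weights, or the two log-likelihoods with zero data, at precision $O(B)$. ∎

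### A.2. Proofs of the propositions

**Proof of Proposition 1.** With $u=\lambda^2$, the spectral density of $K_0$ is

$$
f(w)=2(4\pi)^{-d/2}\int_1^\infty\lambda^{-3-q}\exp\Bigl(-\tfrac14\sum_iw_i^2\lambda^{-2\kappa_i}\Bigr)d\lambda.\tag{13}
$$

The range $\lambda\ge1+\rho(w)$ gives the lower bound in (4).

By Cauchy's estimate, the $k$th derivative of $e^{-v^2/4}$ is bounded by $Ck!\,e^{-v^2/8}$. Thus $|\partial_i^kf|\le Ck!$, which suffices when $\rho\le1$. When $\rho>1$, put $\kappa=\min\kappa_i$ and substitute $\lambda=\rho/v$ to get

$$
|\partial_i^kf|\le Ck!\,\rho^{-2-q-k\kappa_i}\Bigl(1+\int_1^\infty v^{1+q+k\kappa_i}e^{-v^{2\kappa}/8}dv\Bigr).
$$

The integral is at most $C^{k+1}(k!)^{\kappa_i/(2\kappa)}$, which proves (4).

In the variable $\log\lambda$, the integrand of (13) is analytic and exponentially decaying in a half-strip, uniformly in $w$. Composite Gaussian quadrature therefore evaluates $f$ in polynomial time, as Proposition 2 requires.

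Each $E_u$ is positive definite, and $P_u$ is an even polynomial of degree at most $2k_0$. So $G$ is a generalized covariance function of order $k_0$. The integral over $(0,1)$ is an entire function. Away from the origin, $K_0$ can be differentiated under the integral any number of times.

For real $\zeta$ and $r>0$, the regularized gamma integral

$$
\int_0^\infty v^{-\zeta-1}\Bigl\{e^{-vr^2}-1_{\{v<1\}}\sum_{0\le l\le\zeta}\frac{(-vr^2)^l}{l!}\Bigr\}dv
$$

equals $\gamma_\zeta(r)$ plus an even polynomial of degree at most $2\zeta$. The polynomial is absent when $\zeta<0$. The substitutions $v=u^{1/\zeta_1}$ and $v=u^{1/\zeta_2}$ now give the two margins. Expanding $E_u$ in powers of $|x|^2$ and using the second substitution gives the series. Termwise integration is valid because $\Gamma(k\zeta_2/\zeta_1-\zeta_2)/k!$ decays faster than any geometric sequence. ∎

For a fixed design and an integrable function $H$, write $\Sigma[H]$ for the matrix with entries $\int H(w)e^{iw\cdot(z-z')}dw$. Two elementary facts will be used.

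First, the sites lie in $2^{-B}\mathbb Z^d$. If $f\ge c(1+|w|)^{-C}$, Parseval's identity on $[-2^B\pi,2^B\pi]^d$ gives

$$
\Sigma[f]\succeq2^{-O(B)}I.\tag{14}
$$

Second, if $a,u\ge0$ and $u^ka\le C^{k+1}(k!)^\sigma$ for all $k\ge0$, then optimizing over $k$ gives $a\le C\exp(-cu^{1/\sigma})$.

**Lemma 3.** *Let $\ell_1,\dots,\ell_d$ be powers of 2 with product $v$. Put $\Lambda=\prod\ell_i\mathbb Z$ and $|z|_\Lambda=\max|z_i|/\ell_i$. Let $H$ be real, even and supported in $\prod[-2/\ell_i,2/\ell_i]$, with $|\partial_i^kH|\le C^{k+1}(k!)^\sigma\ell_i^kv^{1/2}$. Then*

$$
\Sigma[H^2]=\Phi\Phi^T,\qquad\Phi(z,m)=\varphi(z-m)\quad(m\in\Lambda),\qquad|\varphi(z)|\le C\exp(-c|z|_\Lambda^{1/\sigma}).
$$

*Each value of $\varphi$ can be computed to within $\eta$ from $\{\log(2/\eta)\}^{O(1)}$ values of $H$.*

*Proof.* Put $\varphi(z)=v^{1/2}(2\pi)^{-d/2}\int H(w)e^{iw\cdot z}dw$. The factorization is Parseval's identity on $\prod[-\pi/\ell_i,\pi/\ell_i]$. Integrating by parts $k$ times in $w_i$ and using the second fact gives the decay.

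If $|z|_\Lambda>R$, approximate $\varphi(z)$ by 0. Otherwise use the trapezoidal rule with steps $2\pi/(3R\ell_i)$, which by Poisson summation returns $\sum_{m\in3R\Lambda}\varphi(z+m)$. In both cases the error is at most $C\exp(-cR^{1/\sigma})$. ∎

**Proof of Proposition 2.** The proof adds one scale at a time, as in multiresolution methods [13, 20]. It controls inverses by commutators, in the manner of Combes and Thomas [6] and Jaffard [12].

*Splitting the spectrum.* Choose an even function $\psi$ with values in $[0,1]$, equal to 1 where $\rho\le1$ and to 0 where $\rho\ge2$, such that $|\partial_i^k\psi|\le C^{k+1}(k!)^2$. The usual construction from $e^{-1/u}$ has this property. Put $\psi_j(w)=\psi(2^{-j\kappa_1}w_1,\dots,2^{-j\kappa_d}w_d)$.

Let $\theta_j=c2^{-j(2+q)}$, with $c$ so small that $2\theta_j\le f$ wherever $\rho\le2^{j+1}$. Define $f_0=f$ and, for $j\ge1$,

$$
f_j=(1-\psi_j^2)f+\theta_j\psi_j^2,\qquad H_j=\psi_j(f_{j-1}-\theta_j)^{1/2}.
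$$

Since $f_{j-1}=f$ wherever $\psi_j\ne1$, we have $f_{j-1}-f_j=H_j^2$. Condition (4) and Leibniz's rule give

$$
f_j\asymp(2^j+\rho)^{-2-q},\qquad H_j^2\le Cf_j,\qquad|\partial_i^kf_j|\le C^k(k!)^\sigma2^{-jk\kappa_i}f_j.\tag{15}
$$

On the support of $\psi_j$, the function $f_{j-1}-\theta_j$ lies between $\theta_j$ and $C\theta_j$. By Faà di Bruno's formula, derivative bounds of the form $C^{k+1}(k!)^\sigma$ are preserved by square roots of functions bounded away from 0. After rescaling, Lemma 3 therefore applies to $H_j$, uniformly in $j$. Its lattice $\Lambda_j$ has meshes $\ell_{ji}\asymp2^{-j\kappa_i}$, which we take nonincreasing in $j$. Write $\Phi_j$ and $|\cdot|_j$ for the resulting factor and norm.

Let $\varepsilon=2^{-O(B)}$ be a small power of 2. Since $\int f_L\le C4^{-L}$, there is $L=O(B)$ with $\Sigma[f_L]\preceq\varepsilon I$. Put

$$
T_j=\varepsilon I+\Sigma[f_j-f_L]=\varepsilon I+\sum_{k=j+1}^L\Phi_k\Phi_k^T,\qquad0\le j\le L.
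$$

Then $T_j\succeq\varepsilon I$, $T_j\succeq\Sigma[f_j]$ and $0\preceq T_0-\Sigma\preceq\varepsilon I$. By (14), for suitable $\varepsilon$ it suffices to treat $T_0$ in place of $\Sigma$.

*Decay of the inverses.* Fix $T=T_j$ and a coordinate $i$. Let $\nabla$ multiply the $(z,z')$ entry of a matrix by $z_i-z_i'$. It is a commutator with a diagonal matrix, so it obeys Leibniz's rule. For $k\ge1$, integration by parts shows that $\nabla^kT$ equals $\Sigma[\partial_i^k(f_j-f_L)]$ times a factor of modulus 1. By (15), $f_L\le f_j$ and the Cauchy–Schwarz inequality,

$$
\|T^{-1/2}(\nabla^kT)T^{-1/2}\|\le(C\ell_{ji})^k(k!)^\sigma.
$$

Let $\varrho_k$ be $\|T^{1/2}(\nabla^kT^{-1})T^{1/2}\|$ divided by the right side of this inequality. Expanding $\nabla^k(TT^{-1})=0$ gives $\varrho_k\le\varrho_0+\dots+\varrho_{k-1}$. As $\varrho_0=1$, we get $\varrho_k\le2^k$. The second elementary fact now yields

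$$
|T_j^{-1}(z,z')|\le C\varepsilon^{-1}\exp(-c|z-z'|_j^{1/\sigma}).\tag{16}
$$

*The exact recursion.* Define

$$
V_j=T_j^{-1}\Phi_j,\qquad\Omega_j=\Phi_j^TV_j,\qquad U_j=V_j(I+\Omega_j)^{-1/2}.
$$

The operator $\Omega_j$ on $\ell^2(\Lambda_j)$ has rank at most $N$. By (15), $\Phi_j\Phi_j^T\preceq C_0T_j$ for a constant $C_0$, so $0\preceq\Omega_j\preceq C_0I$. The Woodbury identity and its determinant form give

$$
T_j^{-1}=\varepsilon^{-1}I-\sum_{k>j}U_kU_k^T,\qquad\log\det T_0=N\log\varepsilon+\sum_{j=1}^L\operatorname{tr}\log(I+\Omega_j).\tag{17}
$$

*The algorithm.* Let $\eta=2^{-C_1B^2}$, with $C_1$ large. By Lemma 3 and (16), the $(z,m)$ entries of $\Phi_j$ and $V_j$ are bounded by $CN\varepsilon^{-1}\exp(-c|z-m|_j^{1/\sigma})$. So there is $R=B^{O(1)}$ such that deleting the entries with $|z-m|_j>R$ changes either matrix by at most $\eta$ in Frobenius norm. Call this deletion $\Pi_j$.

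Choose polynomials $Q_1,Q_2$ of degree $p=O(B^2)$ that approximate $(1+u)^{-1/2}$ and $\log(1+u)$ to within $\eta$ on $[-1/2,C_0+1]$, with $Q_2(0)=0$. Taylor expansion at the right endpoint supplies them, after adjusting the constant term of $Q_2$.

Compute $\tilde\Phi_j=\Pi_j\tilde\Phi_j$ within $2\eta$ of $\Phi_j$ in Frobenius norm. Then, for $j=L,\dots,1$, compute

$$
\begin{gathered}
\tilde V_j=\Pi_j\Bigl\{\varepsilon^{-1}\tilde\Phi_j-\sum_{k>j}\tilde U_k(\tilde U_k^T\tilde\Phi_j)\Bigr\},\\
\tilde\Omega_j=\tfrac12(\tilde\Phi_j^T\tilde V_j+\tilde V_j^T\tilde\Phi_j),\qquad\tilde U_j=\tilde V_jQ_1(\tilde\Omega_j),
\end{gathered}
$$

and $\operatorname{tr}Q_2(\tilde\Omega_j)$. Round $\tilde U_j$ with Frobenius error at most $\eta$, so that all numbers keep $B^{O(1)}$ digits.

*Cost.* The $(z,m)$ entry of $\tilde U_k$ vanishes unless $|z-m|_k\le(2p+1)R$. For $k>j$, the $(m,m')$ entry of $\tilde U_k^T\tilde\Phi_j$ therefore vanishes unless $|m-m'|_j\le(2p+2)R$. This matrix and $\tilde\Phi_j^T\tilde V_j$ are sums of $N$ outer products of vectors with $B^{O(1)}$ nonzero entries. Apart from the identity, every matrix in the remaining products has $NB^{O(1)}$ nonzero rows and $B^{O(1)}$ nonzero entries per row. With lattice points stored in search trees, the total cost is $NB^{O(1)}$.

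*Error.* Let $J=2^{O(B)}$ bound $N$, $L$, $\varepsilon^{-1}$ and the Frobenius norms of all $\Phi_j,V_j,U_j$. Put $\Delta_j=\eta+\max_{k\ge j}\|\tilde U_k-U_k\|_F$ and $\Delta_{L+1}=\eta$.

The map $\Pi_j$ does not increase Frobenius norms. Hence, as long as $\Delta_{j+1}\le cJ^{-4}$, the errors in $\tilde V_j$ and $\tilde\Omega_j$ are at most $CJ^3\Delta_{j+1}$ and $CJ^4\Delta_{j+1}$. In particular, the spectrum of $\tilde\Omega_j$ lies in $[-1/2,C_0+1]$.

The formula $A^{-1/2}=(2/\pi)\int_0^\infty(A+u^2I)^{-1}du$ shows that $A\mapsto A^{-1/2}$ is Lipschitz on $A\succeq I/2$. So $\Delta_j\le CJ^5\Delta_{j+1}$. By induction, $\Delta_1\le2^{O(B^2)}\eta$, with an implied constant independent of $C_1$.

Finally, $\Omega_j$ and $\tilde\Omega_j$ have rank at most $2N$. By Weyl's inequality, the error in each trace is at most $CJ^5\Delta_1$. For large $C_1$, the proposition follows from (17) with $U=(\tilde U_1,\dots,\tilde U_L)$. ∎

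### A.3. Proof of Theorem 2

**The shape of the spectrum.** Suppose some term is mixed. For $r$ near $a_*/b_*$, the maximum of $a_k+rb_k$ over $k$ is attained only by mixed terms. This maximum is piecewise linear in $r$, so one mixed term $k$ attains it throughout an interval $[r_1,r_2]$ with $0<r_1<r_2$. That term gives both bounds in (1), with $\alpha=\nu a_k-d_1/2$ and $\beta=\nu b_k-d_2/2$. These are positive by (3).

Suppose no term is mixed, and let $P$ be the sum in (2). The exponents $(a_*,0)$ and $(0,b_*)$ must occur. The weighted inequality between arithmetic and geometric means then gives $P\asymp1+|\tau|^{2a_*}+|\omega|^{2b_*}$. Integrability implies

$$
\theta=\nu-\frac{d_1}{2a_*}-\frac{d_2}{2b_*}>0.
$$

With $\zeta_1=a_*\theta$ and $\zeta_2=b_*\theta$, we obtain $f\asymp(1+\rho)^{-2-q}$.

**A sparse factor.** In both cases, the mass of $f$ outside a ball decays like a power of the radius. Choose smooth radial dyadic partitions of unity $\sum_j\chi_j(\tau)^2=1$ and $\sum_l\chi_l(\omega)^2=1$. Here $\chi_j$ is supported where the norm is at most $2^{j+1}$ and, for $j\ge1$, at least $2^{j-1}$. They can be chosen with $|\partial_i^k\chi_j|\le C^{k+1}(k!)^22^{-jk}$.

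Move one coordinate of $\tau$ by a complex number of modulus at most $c(1+|\tau|)$, or one coordinate of $\omega$ by at most $c(1+|\omega|)$. Each term in (2) then changes by at most half its value. By Cauchy's estimates, Lemma 3 applies uniformly to the functions $\chi_j(\tau)\chi_l(\omega)f^{1/2}$. The required bound on their size holds because $f$ is integrable and of constant order on each dyadic block.

Keep the terms with $j,l\le O(B)$ and truncate their factors. In $NB^{O(1)}$ operations this gives a matrix $\Phi$, with $B^{O(1)}$ nonzero entries per row, such that $\Phi\Phi^T$ approximates $\Sigma$ to within any prescribed power of $2^{-B}$. Including the prediction site in the design also gives the right side of the kriging equations. By (14), we may replace $\Sigma$ by $\Phi\Phi^T$.

**Part (a).** Theorem 1 gives one direction of each equivalence. For the other, delete the zero columns of $\Phi$ and form

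$$
\begin{pmatrix}0&\Phi\\\Phi^T&-I\end{pmatrix}.
$$

This matrix has $NB^{O(1)}$ nonzero entries and determinant $\pm\det(\Phi\Phi^T)$. Its inverse has norm $2^{O(B)}$ and upper left block $(\Phi\Phi^T)^{-1}$. After scaling to integers, kriging becomes sparse solving and $\log\det\Sigma$ becomes a sparse determinant. For a data vector $y$, appending $y$ as a column of $\Phi$ multiplies the absolute determinant by $1+y^T(\Phi\Phi^T)^{-1}y$. This gives the rest of the likelihood.

**Part (b).** Let $\Sigma_0$ be the covariance matrix of $K_0$ on the design. By Proposition 1, $c\Sigma_0\preceq\Sigma\preceq C\Sigma_0$. Proposition 2 therefore gives a symmetric matrix $Q$ with $c\Sigma^{-1}\preceq Q\preceq C\Sigma^{-1}$ that can be applied in nearly linear time. For a right side $b$ and a small constant $c$, the iteration

$$
\lambda\mapsto\lambda+cQ(b-\Phi\Phi^T\lambda)
$$

converges geometrically, at a rate independent of the design. So $O(B)$ steps solve the kriging equations to the required accuracy.

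If the exponents are integers, $P$ is a polynomial. Give each coordinate of $\tau$ weight $1/(2a_*)$ and each coordinate of $\omega$ weight $1/(2b_*)$. Every monomial of $P$ then has weighted degree at most 1. Moving a coordinate of $\tau$ by a complex number of modulus at most $cP^{1/(2a_*)}$ therefore changes $P$ by at most $P/2$. The same holds for $\omega$ with $cP^{1/(2b_*)}$. Cauchy's estimates give (4) for $f$ itself, and Proposition 2 gives the likelihood. ∎
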